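# When do countable models have isomorphic ultrapowers over ω?

Claude

*Autonomous unpublished manuscript*

*Abstract.* We prove in ZFC that any two countable elementarily equivalent structures have isomorphic ultrapowers over $\omega$ if and only if some ultrafilter on $\omega$ carries a scale of slaloms. This principle implies $\mathrm{non}(\mathcal M)\le\mathrm{cov}(\mathcal M)$ and follows from $\mathrm{cof}(\mathcal M)=\aleph_1$, but the values in Cichoń's diagram do not decide it.

## Contents

§1. *One pair of graphs decides the problem.*
We state the criterion and exhibit two countable graphs for which any isomorphism between ultrapowers produces a slalom scale.

§2. *From a scale to isomorphisms.*
A slalom scale of any length yields one ultrafilter that serves all pairs of countable structures. Scales of length $\omega_1$ correspond to structures of size $\aleph_1$.

§3. *The effect of Baire category.*
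The length of a scale lies between $\mathrm{non}(\mathcal M)$ and $\mathrm{cov}(\mathcal M)$, and a scale exists if $\mathrm{cov}(\mathcal M)=\mathrm{cof}(\mathcal M)$ is regular. We then examine some familiar models.

§A. *Appendix.*
We state the standard facts used.

## 0. Introduction

Following [Goto], let $\mathrm{KT}(\lambda)$ say that any two elementarily equivalent structures of size at most $\lambda$, in a countable language, have isomorphic ultrapowers modulo some ultrafilter on $\omega$. Keisler derived $\mathrm{KT}(2^{\aleph_0})$ from CH [Keisler]. Shelah removed CH by enlarging the index set [Sh 13], and later showed that $\mathrm{KT}(\aleph_0)$ can fail [Sh 326, Theorem 1.1(i)]. In his model $\mathfrak d=\aleph_1$, while any $\aleph_1$ functions with a common bound are caught by a narrow slalom. Our purpose is to replace that consistency result by an equivalence.

Golshani and Shelah refuted $\mathrm{KT}(\aleph_2)$ in ZFC [GoSh 1], so only $\aleph_0$ and $\aleph_1$ are at issue. The strongest necessary conditions known to us are Goto's. He proved that $\mathrm{KT}(\aleph_0)$ implies $\mathfrak c^\exists\le\mathfrak d$, where $\mathfrak c^\exists$ is a cardinal between $\mathrm{cov}(\mathcal N)$ and $\mathrm{non}(\mathcal M)$. He also proved that $\mathrm{KT}(\aleph_1)$ implies $\mathrm{cf}({}^\omega\omega/U)=\aleph_1$ for some $U$. The first result gives failure in the random model, but says nothing when $\mathfrak d=\mathfrak c$.

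In the other direction, $\mathrm{KT}(\aleph_0)$ follows from $\mathrm{cov}(\mathcal M)=\mathfrak c$ ([GoSh 1], [Goto]). These two papers also obtain $\mathrm{KT}(\aleph_1)$ in certain extensions with many Cohen reals, and the argument of [GoSh 2] gives it when $\mathrm{cof}(\mathcal N)=\aleph_1$.

We show that $\mathrm{KT}(\aleph_0)$ holds exactly when some ultrafilter carries a *slalom scale*: a transfinite sequence of slaloms of a common width which, modulo the ultrafilter, eventually catches each real. A single pair of graphs is a counterexample whenever there is any counterexample. Otherwise a single ultrafilter works for all pairs. Likewise, $\mathrm{KT}(\aleph_1)$ holds exactly when there is a scale of length $\omega_1$.

Both sides of the earlier picture then improve:
$$\mathrm{cov}(\mathcal M)=\mathrm{cof}(\mathcal M)\text{ is regular}\ \Longrightarrow\ \mathrm{KT}(\aleph_0)\ \Longrightarrow\ \max\{\mathrm{non}(\mathcal M),\mathfrak g\}\le\mathrm{cov}(\mathcal M).$$
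The second implication answers a question of Goto and gives failure in the Laver, Mathias and Miller models. When $\mathfrak d=\aleph_1$, as in [Sh 326], the two bounds meet: $\mathrm{KT}(\aleph_0)$ fails if and only if $\mathrm{non}(\mathcal M)>\aleph_1$. In general, no condition on the values in Cichoń's diagram can replace the scale (3.2). What we leave open is listed in 3.9.

Several ingredients come from earlier work. Our graphs modify those of [Sh 326] and [Goto], and from those papers we take the idea of covering a component by neighbourhoods. In §2 we use an independent family of functions [EnKa], as does [Sh 13]. Each index there plays a finite back-and-forth game, as in [KeSh] and [GoSh 2]. Slalom numbers modulo ideals are studied in [CGMRS], where ultrafilters controlling them are built from Cohen reals by the method of [Canjar]. Our 3.1(iii) is of that kind. The nesting of blocks in 3.6 was suggested by the linked families used to construct remote points [vD].

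Throughout, languages are countable, and ultrafilters are nonprincipal and live on a countable set. We write $A^U$ for an ultrapower, $\mathfrak c$ for $2^{\aleph_0}$, and $\mathcal M,\mathcal N$ for the meager and null ideals.

## §1. One pair of graphs decides the problem

We reduce $\mathrm{KT}(\aleph_0)$ to one of its instances, and that instance to a statement about ${}^\omega\omega$.

### 1.1 Theorem

*Let $\Gamma$ be the graph of 1.3, and let $\Delta$ be any countable graph elementarily equivalent to $\Gamma$ but not isomorphic to it. The following are equivalent.*

*(a) $\mathrm{KT}(\aleph_0)$.*

*(b) There is one ultrafilter $W$ on $\omega$ such that $A^W\cong B^W$ for all countable structures $A\equiv B$.*

*(c) $\Gamma^U\cong\Delta^V$ for some ultrafilters $U,V$ on $\omega$.*

*(d) Some ultrafilter on $\omega$ carries a slalom scale.*

The implications (b)⇒(a)⇒(c) are trivial. We prove (c)⇒(d) in 1.5 and (d)⇒(b) in §2.

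### 1.2 Definition

Let $h:\omega\to\omega\setminus\{0\}$. An *$h$-slalom* is a sequence $S$ of sets $S(n)\subseteq\omega$ with $|S(n)|\le h(n)$. For an ultrafilter $U$ on $\omega$, write $f\in_U S$ if $\{n:f(n)\in S(n)\}\in U$.

Let $\kappa$ be an infinite regular cardinal. A *slalom scale of length $\kappa$* carried by $U$ is a sequence $(S_\alpha)_{\alpha<\kappa}$ of $h$-slaloms, for one fixed $h$, such that

> for every $f\in{}^\omega\omega$, we have $f\in_U S_\alpha$ for all sufficiently large $\alpha<\kappa$.

By regularity, any fewer than $\kappa$ functions are caught by a single $S_\alpha$. So the functions $n\mapsto\max(S_\alpha(n)\cup\{0\})$ are cofinal in the linear order ${}^\omega\omega/U$, and every subset of size less than $\kappa$ is bounded. Therefore
$$\aleph_1\le\kappa=\mathrm{cf}({}^\omega\omega/U)\le\mathfrak c.\tag{1}$$

The set of values $\omega$ may be replaced by any countably infinite set. We often use the set $\mathbb H$ of hereditarily finite sets.

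### 1.3 Notation

Our graphs are bipartite, with named sides $P$ and $Q$. For $k\ge2$, the graph $\Gamma_k$ has $P=\omega$ and $Q=[\omega]^k$, and adjacency is membership. Let $\Gamma$ be the disjoint union of the $\Gamma_k$.

Each $\Gamma_k$ has diameter at most 4. Hence in every model of $\mathrm{Th}(\Gamma)$, lying in the same component is defined by "distance at most 4". The theory also says the following.

- Every component has a $Q$-vertex and infinitely many $P$-vertices, and all $Q$-vertices have degree at least 2.
- For each $k\ge 2$, exactly one component has a $Q$-vertex of degree $k$. The $Q$-vertices of that component correspond bijectively, by adjacency, to the $k$-element sets of its $P$-vertices.
- If a component has a $Q$-vertex of degree at least $k$, then any $k$ of its $P$-vertices have a common neighbour.

So a countable model of $\mathrm{Th}(\Gamma)$ consists of a copy of $\Gamma$ and possibly some *new* components, whose $Q$-vertices have infinite degree. Every new component $C$ satisfies:

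$(*)$ any finitely many $P$-vertices of $C$ have a common neighbour.

By compactness, some countable model has a new component. The graphs $\Delta$ allowed in 1.1 are exactly these models.

### 1.4 Proposition

*Let $\Delta\equiv\Gamma$ have any cardinality, let $C$ be a component of $\Delta$, and let $\kappa$ be an infinite regular cardinal. Suppose that $C^V$ has $Q$-vertices $q_\alpha$ $(\alpha<\kappa)$ such that each $P$-vertex of $C^V$ is adjacent to $q_\alpha$ for all sufficiently large $\alpha$. If $\Gamma^U\cong\Delta^V$, then $U$ carries a slalom scale of length $\kappa$.*

*Proof.* Since components are uniformly definable, $C^V$ is a component of $\Delta^V$. For the same reason, every component of $\Gamma^U$ has the form $\prod_n\Gamma_{h(n)}/U$. An isomorphism therefore maps $C^V$ onto such an ultraproduct.

The $P$-vertices of this ultraproduct are the classes of all functions $f\in{}^\omega\omega$. Its $Q$-vertices are classes of $h$-slaloms $S$, and adjacency means $f\in_U S$. Representatives of the images of the $q_\alpha$ form a scale. ∎

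### 1.5 Proof of (c)⇒(d)

Let $C$ be a new component of $\Delta$, and list its $P$-vertices as $a_0,a_1,\dots$. By $(*)$, choose a common neighbour $b_m$ of $a_0,\dots,a_m$ for each $m$.

Let $\kappa=\mathrm{cf}({}^\omega\omega/V)$, and let $(g_\alpha)_{\alpha<\kappa}$ be increasing and cofinal modulo $V$. Let $q_\alpha$ be the class of $(b_{g_\alpha(n)})_n$. Any $P$-vertex of $C^V$ is the class of a sequence $(a_{f(n)})_n$, and it is adjacent to $q_\alpha$ as soon as $f\le g_\alpha$ modulo $V$. Now apply 1.4. ∎

### 1.6 Remark

More familiar pairs can be used in (c). A copy of $\Gamma$ is definable without parameters in $\mathbb N=(\omega,+,\cdot)$. In any countable nonstandard $N\equiv\mathbb N$, the same formulas define a model of $\mathrm{Th}(\Gamma)$ with a new component. An isomorphism $\mathbb N^U\cong N^V$ restricts to these definable graphs. So $\mathrm{KT}(\aleph_0)$ is equivalent to the existence of such an isomorphism for some $U,V$.

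Since $\mathbb N$ is definable in the field $\mathbb Q$ [Rob], the same holds for $\mathbb Q$ and any countable field $K\equiv\mathbb Q$ with $K\not\cong\mathbb Q$. The copy of $\mathbb N$ defined in $K$ is nonstandard, because every element of $K$ is, up to sign, a quotient of two of its members.

## §2. From a scale to isomorphisms

We now prove the converse, with no restriction on the length of the scale.

### 2.1 Theorem

*If some ultrafilter carries a slalom scale, then there is an ultrafilter $W$ on $\omega$ such that $A^W\cong B^W$ for all countable $A\equiv B$.*

### 2.2 Discussion

We build an increasing chain of partial isomorphisms, the $\alpha$-th of which absorbs the $\alpha$-th slalom. The difficulty is that an ultrapower need not be saturated enough to pass through limit stages of uncountable cofinality.

We avoid limit stages by enlarging the index set. An earlier partial isomorphism is itself coded by a real, so it occurs in the later slaloms. At each stage, each index picks one entry of the current slalom and tries to extend it. These choices are independent, so any finite chain of stages is followed correctly at some index.

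### 2.3 Positions

Fix $U$, $h$ and a scale $(S_\alpha)_{\alpha<\kappa}$ with values in $\mathbb H$.

Elementarily equivalent finite structures are isomorphic, so we consider only infinite ones. Replace functions and constants by their graphs, and interpret unused symbols as empty. We may then work in one relational language $L=\bigcup_nL_n$, where the $L_n$ are finite and increasing.

Let $A\equiv B$ be $L$-structures. An *$n$-position* is a pair $(p,r)$, where $r<\omega$ and $p$ is a finite partial map from $A$ to $B$ preserving all $L_n$-formulas of quantifier rank at most $2r\,h(n)$. In particular, $p$ is a partial isomorphism for $L_n$. Since $A\equiv B$, the pair $(\emptyset,n+1)$ is an $n$-position.

Suppose that $(p,r)$ is an $n$-position with $r\ge1$, and that $|a|\le h(n)$. Applying A1 at most $2h(n)$ times gives an $n$-position $(p',r-1)$ with
$$p\subseteq p',\qquad a\cap A\subseteq\operatorname{dom}p',\qquad a\cap B\subseteq\operatorname{ran}p'.$$
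Fix one, and call it $\mathrm{ext}_n((p,r),a)$.

Until 2.8, all structures have universe $\omega$. There are then only $\mathfrak c$ pairs $(A,B)$, and all positions belong to $\mathbb H$.

### 2.4 The index set

Let $I_n$ be the finite set of pairs $(n,w)$ with $w:{}^n2\to\{0,\dots,h(n)\}$. Put $I=\bigcup_nI_n$, and $I_X=\bigcup_{n\in X}I_n$ for $X\subseteq\omega$. For $F:I\to\mathbb H$, define $\tilde F:\omega\to\mathbb H$ by
$$\tilde F(n)=F{\restriction}I_n.$$

By (1), we can assign distinct reals $x\in{}^\omega2$ to the triples $(A,B,\alpha)$ with $A\equiv B$ and $\alpha<\kappa$. If $x$ is assigned to $(A,B,\alpha)$, put
$$c^{AB}_\alpha(n,w)=w(x{\restriction}n).$$
Finitely many distinct reals have distinct restrictions to every large $n$. Hence:

$(\dagger)$ Given finitely many distinct triples, for every large $n$, any assignment of values in $\{0,\dots,h(n)\}$ to the corresponding functions $c^{AB}_\alpha$ is realized at some $i\in I_n$.

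### 2.5 The partial maps

Fix $A\equiv B$ and omit them from the notation. List $S_\alpha(n)$ as $s_\alpha(n,l)$ for $l<|S_\alpha(n)|$. Note that $s_\alpha(n,h(n))$ is never defined. For $i\in I_n$ we define three objects.

First, let
$$a_\alpha(i)=\{s(i): s\in S_\alpha(n)\text{ and }s\text{ is a function from }I_n\text{ to }\omega\}.$$
This set has at most $h(n)$ elements.

Second, let $s=s_\alpha(n,c_\alpha(i))$. If $s$ is defined, is a function on $I_n$, and $s(i)$ is an $n$-position $(p,r)$ with $r\ge1$, put $\sigma_\alpha(i)=s(i)$. Otherwise put $\sigma_\alpha(i)=(\emptyset,n+1)$.

Third, put
$$\pi_\alpha(i)=(p_\alpha(i),r_\alpha(i))=\mathrm{ext}_n(\sigma_\alpha(i),a_\alpha(i)).$$

Each $\pi_\alpha$ maps $I$ into $\mathbb H$, so $\tilde\pi_\alpha$ is caught by all sufficiently late slaloms of the scale. Since $\kappa$ is regular, we can choose recursively an unbounded set $K=K^{AB}\subseteq\kappa$ such that
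$$\tilde\pi_\beta\in_U S_\alpha\quad\text{whenever }\beta<\alpha\text{ are in }K.\tag{2}$$
For such $\beta<\alpha$, let
$$Y^{AB}_{\beta\alpha}=\{i\in I:p_\beta(i)\subseteq p_\alpha(i)\}.$$

### 2.6 Claim

*The sets $I_X$ for $X\in U$, together with the sets $Y^{AB}_{\beta\alpha}$ for all pairs $A\equiv B$ and all $\beta<\alpha$ in $K^{AB}$, have the finite intersection property.*

*Proof.* Fix $X\in U$, finitely many pairs $(A,B)$, and for each pair finitely many members $\alpha_1<\dots<\alpha_k$ of $K^{AB}$. By (2), there are arbitrarily large $n\in X$ such that, for each of these pairs,
$$\tilde\pi_{\alpha_j}(n)\in S_{\alpha_{j+1}}(n)\qquad(1\le j<k).$$
Take such an $n$ which exceeds every $k$ involved and is large enough for $(\dagger)$. Choose $i\in I_n$ so that, for each pair,
$$c_{\alpha_1}(i)=h(n),\qquad s_{\alpha_{j+1}}\bigl(n,c_{\alpha_{j+1}}(i)\bigr)=\tilde\pi_{\alpha_j}(n)\quad(1\le j<k).$$

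The first requirement gives $\sigma_{\alpha_1}(i)=(\emptyset,n+1)$, so $r_{\alpha_1}(i)=n$. Suppose that $j<k$ and $r_{\alpha_j}(i)=n+1-j$. This number is positive, so the second requirement gives $\sigma_{\alpha_{j+1}}(i)=\pi_{\alpha_j}(i)$. It follows that $p_{\alpha_j}(i)\subseteq p_{\alpha_{j+1}}(i)$ and $r_{\alpha_{j+1}}(i)=n-j$.

By induction, $p_{\alpha_1}(i)\subseteq\dots\subseteq p_{\alpha_k}(i)$ for each pair. So $i$ lies in $I_X$ and in all the sets $Y^{AB}_{\beta\alpha}$ under consideration. ∎

### 2.7 Proof of 2.1

Let $W$ be an ultrafilter on $I$ containing the sets of 2.6. It is nonprincipal because each $I_n$ is finite. As $I$ is countably infinite, we may regard $W$ as an ultrafilter on $\omega$.

Fix $A\equiv B$. For $\alpha\in K$, let $\Phi_\alpha$ be the ultraproduct modulo $W$ of the maps $p_\alpha(i)$. Each symbol of $L$ lies in $L_n$ for all large $n$, so $\Phi_\alpha$ is a partial isomorphism from $A^W$ to $B^W$. Since $Y^{AB}_{\beta\alpha}\in W$, these maps increase with $\alpha\in K$.

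Given $f:I\to\omega$, choose $\alpha\in K$ such that $X=\{n:\tilde f(n)\in S_\alpha(n)\}$ belongs to $U$. For every $i\in I_X$,
$$f(i)\in a_\alpha(i)\subseteq\operatorname{dom}p_\alpha(i)\cap\operatorname{ran}p_\alpha(i).$$
So the class of $f$ lies in both the domain and the range of $\Phi_\alpha$. Hence $\bigcup_{\alpha\in K}\Phi_\alpha$ is an isomorphism of $A^W$ onto $B^W$. This completes the proof of 2.1, and of 1.1. ∎

### 2.8 Theorem

*The following are equivalent.*

*(a) $\mathrm{KT}(\aleph_1)$.*

*(b) Some ultrafilter carries a slalom scale of length $\omega_1$.*

*(c) For some $U$ and $h$ there is a family of $\aleph_1$ many $h$-slaloms such that each $f\in{}^\omega\omega$ satisfies $f\in_U S$ for some $S$ in the family.*

*Moreover, if $U$ is as in (c), then $A^U\cong B^U$ for all $A\equiv B$ of size at most $\aleph_1$.*

*Proof.* (a)⇒(b). Let $\Delta_0$ be a countable model of $\mathrm{Th}(\Gamma)$ with a vertex $c$ in a new component. Using $(*)$ and compactness, build a continuous elementary chain $(\Delta_\alpha)_{\alpha<\omega_1}$ of countable graphs as follows. The graph $\Delta_{\alpha+1}$ contains a common neighbour $b_\alpha$ of all the $P$-vertices in the component of $c$ in $\Delta_\alpha$.

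Let $\Delta$ be the union, and let $C$ be the component of $c$ in $\Delta$. Every $\omega$-sequence from $C$ lies in some $\Delta_\alpha$. So for every $V$, the classes of the constant sequences $b_\alpha$ satisfy the hypothesis of 1.4 with $\kappa=\omega_1$. Apply (a) to $\Gamma$ and $\Delta$.

(b)⇒(c) is immediate.

For (c)⇒(a) and the last assertion, we run the argument of [GoSh 2] modulo $U$. Let the universes of $A$ and $B$ be subsets of $\omega_1$, and use the positions of 2.3. Copy the given slaloms onto each infinite countable ordinal by a bijection. This yields $h$-slaloms $T_\alpha$ $(\alpha<\omega_1)$, with values in $\omega_1$, such that every $f:\omega\to\omega_1$ satisfies $f\in_U T_\alpha$ for some $\alpha$.

We define $n$-positions $(p_\alpha(n),r_\alpha(n))$ by recursion on $\alpha<\omega_1$. We maintain that $\lim_U r_\alpha=\infty$, and that for each $\beta<\alpha$ we have $p_\beta(n)\subseteq p_\alpha(n)$ for $U$-almost all $n$.

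If $\alpha=0$, put $\sigma(n)=(\emptyset,n+1)$. Otherwise take a nondecreasing sequence $(\beta_j)_{j<\omega}$ cofinal in $\alpha$, constant if $\alpha$ is a successor. Let $j(n)$ be the largest $j\le n$ such that
$$p_{\beta_0}(n)\subseteq\dots\subseteq p_{\beta_j}(n)\quad\text{and}\quad r_{\beta_j}(n)>j.$$
Let $\sigma(n)$ be the $n$-position of stage $\beta_{j(n)}$, or $(\emptyset,n+1)$ if there is no such $j$. For each fixed $j$, we have $j(n)\ge j$ for $U$-almost all $n$. So in both cases
$$(p_\alpha(n),r_\alpha(n))=\mathrm{ext}_n(\sigma(n),T_\alpha(n))$$
maintains the two requirements.

The ultraproducts of the maps $p_\alpha(n)$ form an increasing chain of partial isomorphisms. By the choice of the $T_\alpha$, their union is total and onto. ∎

## §3. The effect of Baire category

We now locate slalom scales among the cardinal invariants of the continuum.

### 3.1 Theorem

*(i) If there is a slalom scale of length $\kappa$, then*
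$$\max\{\mathrm{non}(\mathcal M),\mathfrak g\}\le\kappa\le\mathrm{cov}(\mathcal M).$$

*(ii) If $\mathrm{cov}(\mathcal M)=\mathrm{cof}(\mathcal M)=\lambda$ is regular, then there is a slalom scale of length $\lambda$.*

*(iii) Every finite support iteration of nontrivial ccc forcing notions, whose length $\delta$ has uncountable cofinality, forces that there is a slalom scale of length $\mathrm{cf}(\delta)$.*

### 3.2 Corollary

*(1) $\mathrm{KT}(\aleph_0)$ implies $\max\{\mathrm{non}(\mathcal M),\mathfrak g\}\le\mathrm{cov}(\mathcal M)$. Hence it fails in the Laver, Mathias and Miller models. Also, $\mathrm{KT}(\aleph_1)$ implies $\mathrm{non}(\mathcal M)=\aleph_1$.*

*(2) If $\mathrm{cov}(\mathcal M)=\mathfrak d$ and this cardinal is regular, then $\mathrm{KT}(\aleph_0)$ is equivalent to $\mathrm{non}(\mathcal M)\le\mathrm{cov}(\mathcal M)$.*

*(3) If $\mathfrak d=\aleph_1$, then $\mathrm{KT}(\aleph_0)$, $\mathrm{KT}(\aleph_1)$ and $\mathrm{non}(\mathcal M)=\aleph_1$ are equivalent.*

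*(4) There are two models which give the same values to $\mathfrak c$ and to all ten cardinals of Cichoń's diagram, such that $\mathrm{KT}(\aleph_1)$ holds in one and $\mathrm{KT}(\aleph_0)$ fails in the other.*

The corollary is derived in 3.8. By (3), in the presence of property (P2) of [Sh 326, 1.5], its property (P1) can be weakened to $\mathrm{non}(\mathcal M)>\aleph_1$, and no further.

### 3.3 Proof of 3.1(i)

The inequality $\mathfrak g\le\kappa$ follows from equation (1) and A2(c).

Let $(S_\alpha)_{\alpha<\kappa}$ be a scale of $h$-slaloms with values in $\mathbb H$. Partition $\omega$ into intervals $J_n$ of length $h(n)$. For $f\in{}^\omega\omega$, put $f^*(n)=f{\restriction}J_n$.

Fix $\alpha$. At most $|J_n|$ members of $S_\alpha(n)$ are functions from $J_n$ to $\omega$. Assign distinct points of $J_n$ to these functions. Define $g_\alpha\in{}^\omega\omega$ so that, for every $n$, it agrees with each of them at the assigned point. If $f^*\in_U S_\alpha$, then $f$ and $g_\alpha$ agree infinitely often.

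Thus every $f$ agrees infinitely often with $g_\alpha$ for all sufficiently large $\alpha$. By A2(a), $\mathrm{non}(\mathcal M)\le\kappa$. Since $\kappa$ is regular, any fewer than $\kappa$ functions all agree infinitely often with a single $g_\alpha$. By A2(b), $\kappa\le\mathrm{cov}(\mathcal M)$. ∎

For (ii), the issue is that there may be many more than $\lambda$ functions, and the sets on which they are caught must all lie in one ultrafilter. We arrange this by catching each function on an entire finite block, inside which the functions treated earlier are caught at a common point.

### 3.4 Definition

Through 3.7, *functions* are maps $\omega\to\mathbb H$. *Slaloms* have values in $\mathbb H$ and satisfy $|S(n)|\le n+1$, unless another width is specified. Note that a slalom is itself a function.

A *block system* is an infinite set of pairwise disjoint nonempty finite subsets of $\omega$. Let $f,g$ be functions and $B,C$ block systems. We say that $(g,C)$ *answers* $(f,B)$ if every $c\in C$ includes some $b\in B$ with $f{\restriction}b=g{\restriction}b$.

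Let $M$ be a set of functions and block systems.

1. $M$ is *adequate for $f$* if, for every block system $B\in M$, some $(g,C)$ with $g,C\in M$ answers $(f,B)$. This is automatic if $f\in M$.

2. A slalom $S$ is *generic for $M$* if, for every block system $C\in M$ and every finite set $G\subseteq M$ of functions, the set
$$C[S,G]=\{c\in C: g(n)\in S(n)\text{ for all }g\in G,\ n\in c\}$$
is infinite.

The slaloms form a product of countably infinite discrete spaces. For fixed $C$ and $G$, the requirement in clause 2 defines a dense $G_\delta$ set. So a generic slalom exists if $|M|<\mathrm{cov}(\mathcal M)$. A Cohen real over a model of ZFC including $M$ also provides one.

### 3.5 Lemma

*There is a set $R$ of at most $\mathrm{cof}(\mathcal M)$ pairs $(g,C)$ such that every $(f,B)$ is answered by a member of $R$.*

*Proof.* Take a nonmeager set $E$ of functions, of size $\mathrm{non}(\mathcal M)$. Take a set $D\subseteq{}^\omega\omega$ of size $\mathfrak d$ which is cofinal under everywhere domination, with $d(n)\ge n$ for all $d\in D$.

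For $d\in D$, let $C_d$ consist of the intervals $[n_k,d(n_k)]$, where $n_0=0$ and $n_{k+1}=d(n_k)+1$. Put $R=\{(g,C_d):g\in E,\ d\in D\}$. By A2(d), $|R|\le\mathrm{cof}(\mathcal M)$.

Given $(f,B)$, comeagerly many functions agree with $f$ on infinitely many blocks of $B$. Choose such a function $g\in E$. Then choose $d\in D$ so that every interval $[n,d(n)]$ includes one of these blocks. The pair $(g,C_d)$ answers $(f,B)$. ∎

### 3.6 Proposition

*Let $\delta$ be a limit ordinal. Let $(M_\alpha)_{\alpha<\delta}$ be an increasing sequence of sets of functions and block systems, and let $S_\alpha$ $(\alpha<\delta)$ be slaloms. Assume:*

*(a) $M_0$ contains the block system of all singletons;*

*(b) $S_\alpha$ is generic for $M_\alpha$;*

*(c) $M_{\alpha+1}$ contains $S_\alpha$, and contains $C[S_\alpha,G]$ for every block system $C\in M_\alpha$ and every finite set $G\subseteq M_\alpha$ of functions;*

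*(d) for every function $f$, some $M_\alpha$ is adequate for $f$.*

*Then there is a slalom scale of length $\mathrm{cf}(\delta)$.*

*Proof.* Whenever $M_\alpha$ is adequate for $f$, put
$$Z(f,\alpha)=\{n:f(n)\in S_\alpha(n)\}.$$
We claim that any finitely many of these sets have infinite intersection.

Let $\alpha_1<\dots<\alpha_k$ be the ordinals that occur. Let $Z_j$ be the intersection of those of the given sets whose ordinal is at most $\alpha_j$, and let $Z_0=\omega$. We find block systems $B_0,\dots,B_k$ such that every block of $B_j$ meets $Z_j$, and $B_j\in M_{\alpha_j+1}$ for $j\ge1$. For $B_0$ take the singletons.

Suppose $B_{j-1}$ is given. It belongs to $M_{\alpha_j}$. Let $f_1,\dots,f_m$ be the functions that occur with $\alpha_j$, and put $C_0=B_{j-1}$. By adequacy, choose successively $g_l,C_l\in M_{\alpha_j}$ such that $(g_l,C_l)$ answers $(f_l,C_{l-1})$, for $l=1,\dots,m$. Put
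$$B_j=C_m[S_{\alpha_j},\{g_1,\dots,g_m\}].$$
By (b) and (c), this is a block system in $M_{\alpha_j+1}$.

Take any $c_m\in B_j$. There are blocks $c_m\supseteq c_{m-1}\supseteq\dots\supseteq c_0$, with $c_l\in C_l$, such that $f_l$ and $g_l$ agree on $c_{l-1}$. By the induction hypothesis there is $n\in c_0\cap Z_{j-1}$. For every $l$,
$$f_l(n)=g_l(n)\in S_{\alpha_j}(n).$$
So $n\in c_m\cap Z_j$, which completes the induction. Since $Z_k$ meets infinitely many disjoint blocks, the claim follows.

Let $U$ be a nonprincipal ultrafilter containing all the sets $Z(f,\alpha)$. Put
$$T_\alpha(n)=\bigcup\{s\in S_\alpha(n):|s|\le n+1\}.$$
This set has at most $(n+1)^2$ elements.

If $\beta<\alpha$, then $S_\beta\in M_\alpha$, so $M_\alpha$ is adequate for the function $S_\beta$. Hence for $U$-almost all $n$ we have $S_\beta(n)\in S_\alpha(n)$, and therefore $S_\beta(n)\subseteq T_\alpha(n)$.

By (d), each $f$ satisfies $f\in_U S_\beta$ for some $\beta$. Then $f\in_U T_\alpha$ for all $\alpha>\beta$. Restricting $(T_\alpha)$ to a cofinal set of order type $\mathrm{cf}(\delta)$ gives a scale. ∎

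### 3.7 Proof of 3.1(ii) and (iii)

(ii) List the set $R$ of 3.5 as $\{(g_\xi,C_\xi):\xi<\lambda\}$. Build a continuous increasing sequence $(M_\alpha)_{\alpha<\lambda}$ and slaloms $S_\alpha$ satisfying 3.6(a)–(c), with $|M_\alpha|\le|\alpha|+\aleph_0$ and $g_\alpha,C_\alpha\in M_{\alpha+1}$. The generic slaloms exist because $|M_\alpha|<\mathrm{cov}(\mathcal M)$.

To check (d), fix $f$. Since $\lambda$ is regular, we can choose $\alpha_0<\alpha_1<\cdots$ so that every pair $(f,B)$ with $B\in M_{\alpha_n}$ has an answer from $M_{\alpha_{n+1}}$. Then $\alpha=\sup_n\alpha_n$ is below $\lambda$, and by continuity $M_\alpha$ is adequate for $f$.

(iii) Let $V_\gamma$ be the intermediate model at stage $\gamma$. Choose an increasing cofinal sequence $(\gamma_\alpha)_{\alpha<\mathrm{cf}(\delta)}$ in $\delta$ with $\gamma_\alpha+\omega\le\gamma_{\alpha+1}$. Let $M_\alpha$ consist of all functions and block systems in $V_{\gamma_\alpha}$.

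By A3(b), there is a slalom $S_\alpha\in V_{\gamma_{\alpha+1}}$ generic for $M_\alpha$, and every function of the final model belongs to some $M_\alpha$. So 3.6 applies. ∎

Proposition 3.6 also recovers the known case $\mathrm{cov}(\mathcal M)=\mathfrak c$, whether or not $\mathfrak c$ is regular. One simply puts the $\alpha$-th function into $M_{\alpha+1}$.

### 3.8 Proof of 3.2

Part (1) follows from 1.1, 2.8, 3.1(i) and A3(a).

For (2), suppose $\mathrm{non}(\mathcal M)\le\mathrm{cov}(\mathcal M)=\mathfrak d$. Then $\mathrm{cof}(\mathcal M)=\mathrm{cov}(\mathcal M)$ by A2(d), so 3.1(ii) and 1.1 give $\mathrm{KT}(\aleph_0)$. The converse is part (1).

For (3), note that $\mathfrak d=\aleph_1$ implies $\mathrm{cov}(\mathcal M)=\aleph_1$. Argue as in (2), using 2.8 to obtain $\mathrm{KT}(\aleph_1)$ from the scale of length $\omega_1$.

For (4), we compare two models of
$$\mathrm{non}(\mathcal M)=\mathrm{non}(\mathcal N)=\aleph_1,\qquad\mathfrak d=\mathfrak c=\aleph_2.\tag{3}$$
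These equations determine all the entries of Cichoń's diagram. One model is the Miller model, where $\mathrm{KT}(\aleph_0)$ fails by part (1).

For the other, start from a model of $\mathfrak d=\mathfrak c=\aleph_2$ and iterate random forcing $\omega_1$ times with finite support. The continuum remains $\aleph_2$. By 3.1(iii) there is a scale of length $\omega_1$, so $\mathrm{KT}(\aleph_1)$ holds and $\mathrm{non}(\mathcal M)=\aleph_1$. Every null Borel set is coded at an intermediate stage and misses the later random reals, so $\mathrm{non}(\mathcal N)=\aleph_1$.

Finally, given $\aleph_1$ names for members of ${}^\omega\omega$, take the union of the countable sets supplied by A3(c). This union is not dominating in the ground model. Hence some ground model function is dominated by none of the named functions, and $\mathfrak d=\aleph_2$. Thus equations (3) hold. ∎

### 3.9 What remains

Theorems 1.1 and 2.8 need no additional hypothesis. Their translation into classical invariants is incomplete in two respects.

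First, we do not know whether regularity can be omitted from 3.1(ii).

Second, $\mathrm{KT}(\aleph_0)$ yields an ultrafilter $U$ with
$$\mathrm{non}(\mathcal M)\le\mathrm{cf}({}^\omega\omega/U)\le\mathrm{cov}(\mathcal M).$$
By 3.2(2), the existence of such a $U$ is also sufficient when $\mathrm{cov}(\mathcal M)=\mathfrak d$ is regular. We have neither proved nor refuted its sufficiency in general.

## Appendix. Background material

### A1. Back and forth

Let the language be finite and relational. Suppose a finite partial map $p$ from $A$ to $B$ preserves all formulas of quantifier rank at most $m+1$. Then any given element of $A$ can be added to its domain so that the extended map preserves all formulas of rank at most $m$. The same holds for any given element of $B$ and the range.

This is the usual Ehrenfeucht–Fraïssé step. Up to equivalence there are only finitely many formulas of rank at most $m$ in a given finite set of variables, so the relevant type is expressed by one formula.

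### A2. Cardinal invariants

Definitions and Cichoń's diagram can be found in [Blass]. We use the following facts. The first two are the Bartoszyński–Miller characterizations [BJ, §2.4].

(a) $\mathrm{non}(\mathcal M)$ is the least size of a set $G\subseteq{}^\omega\omega$ such that every $f\in{}^\omega\omega$ agrees infinitely often with some member of $G$.

(b) $\mathrm{cov}(\mathcal M)$ is the least size of a set $F\subseteq{}^\omega\omega$ such that no single function agrees infinitely often with every member of $F$.

(c) The groupwise density number satisfies $\mathfrak g\le\mathrm{cf}({}^\omega\omega/U)$ for every $U$ [BlMi].

(d) $\mathrm{cof}(\mathcal M)=\max\{\mathrm{non}(\mathcal M),\mathfrak d\}$ and $\mathrm{cov}(\mathcal M)\le\min\{\mathfrak d,\mathrm{non}(\mathcal N)\}$ [BJ, Chapter 2].

### A3. Forcing

(a) In the Laver and Mathias models, $\mathrm{cov}(\mathcal M)=\aleph_1$ and $\mathrm{non}(\mathcal M)=\aleph_2$. In the Miller model, $\mathrm{non}(\mathcal M)=\mathrm{non}(\mathcal N)=\mathrm{cov}(\mathcal M)=\aleph_1$ and $\mathfrak g=\mathfrak d=\mathfrak c=\aleph_2$. See [Blass, §11].

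(b) Consider a finite support iteration of ccc forcing notions, each having two incompatible conditions. Stage $\gamma+\omega$ contains a Cohen real over stage $\gamma$. If the length has uncountable cofinality, every real appears at an intermediate stage. See [Blass, §11].

(c) Consider a finite support iteration of random forcing, and a name $\dot g$ for a member of ${}^\omega\omega$. There is a countable set $H\subseteq{}^\omega\omega$ in the ground model with the following property. If a ground model function $f$ is eventually dominated by no member of $H$, then it is forced that $\dot g$ does not eventually dominate $f$. See [JuSh] and [BJ, Chapter 6].

## References

[BJ] T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.

[Blass] A. Blass, "Combinatorial cardinal characteristics of the continuum," in *Handbook of Set Theory*, Springer, 2010, 395–489.

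[BlMi] A. Blass and H. Mildenberger, "On the cofinality of ultrapowers," *J. Symbolic Logic* **64** (1999), 727–736.

[Canjar] R. M. Canjar, "Countable ultraproducts without CH," *Ann. Pure Appl. Logic* **37** (1988), 1–79.

[CGMRS] M. A. Cardona, V. Gavalová, D. A. Mejía, M. Repický and J. Šupina, "Slalom numbers," arXiv:2406.19901.

[EnKa] R. Engelking and M. Karłowicz, "Some theorems of set theory and their topological consequences," *Fund. Math.* **57** (1965), 275–285.

[GoSh 1] M. Golshani and S. Shelah, "The Keisler–Shelah isomorphism theorem and the continuum hypothesis," *Fund. Math.* **260** (2023), 59–66.

[GoSh 2] M. Golshani and S. Shelah, "The Keisler–Shelah isomorphism theorem and the continuum hypothesis II," arXiv:2112.15468.

[Goto] T. Goto, "Keisler's theorem and cardinal invariants," *J. Symbolic Logic*, published online 2022; arXiv:2109.04438.

[JuSh] H. Judah and S. Shelah, "The Kunen–Miller chart," *J. Symbolic Logic* **55** (1990), 909–927.

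[Keisler] H. J. Keisler, "Ultraproducts and elementary classes," *Indag. Math.* **23** (1961), 477–495.

[KeSh] J. Kennedy and S. Shelah, "On regular reduced products," *J. Symbolic Logic* **67** (2002), 1169–1177.

[Rob] J. Robinson, "Definability and decision problems in arithmetic," *J. Symbolic Logic* **14** (1949), 98–114.

[Sh 13] S. Shelah, "Every two elementarily equivalent models have isomorphic ultrapowers," *Israel J. Math.* **10** (1971), 224–233.

[Sh 326] S. Shelah, "Vive la différence I: Nonisomorphism of ultrapowers of countable models," in *Set Theory of the Continuum*, MSRI Publ. 26, Springer, 1992, 357–405.

[vD] E. K. van Douwen, "Remote points," *Dissertationes Math.* **188** (1981).
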